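\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Exact gauges for self-similar sets]{Almost every self-similar set on the line has an exact Hausdorff gauge, but some have none}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
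We study the exact gauge problem for self-similar sets with overlaps. Such a set often has zero Hausdorff measure in its own dimension, and the problem is whether some other gauge function gives it positive and finite measure. We construct a self-similar subset of the line for which no gauge does. We then show that this behaviour is exceptional: for any contraction ratios with similarity dimension different from one, and for almost every choice of translations, an exact gauge exists.

In non-degenerate analytic families of homogeneous sets of dimension less than one, the exceptional parameters form a set of packing dimension zero. This applies to the sets of zero Hausdorff measure found by Peres, Simon and Solomyak. The positive results rest on a dichotomy valid for all self-similar sets in $\R^d$: either the Hausdorff content truncated at scale $e^{-N}$ decays at least like a power of $N$, or the natural measure is comparable to a Hausdorff measure.
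\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{iterated function system} (IFS) is here a family $\Phi=\{f_i\}_{i\in A}$ of $m\ge2$ contracting similarities of $\R^d$, with ratios $r_i\in(0,1)$. Its \emph{self-similar set} is the non-empty compact set $K=\bigcup_i f_i(K)$. Its \emph{similarity dimension} $s$ and its \emph{natural measure} $\nu$ are the number and the probability measure determined by
\[
\sum_{i\in A}r_i^s=1\qquad\text{and}\qquad \nu=\sum_{i\in A}r_i^s\,\nu\circ f_i^{-1}.
\]
\emph{The symbols $K$, $s$ and $\nu$ keep this meaning in all that follows, and no separation condition is assumed unless we say so.}

Under the open set condition $0<\HH^s(K)<\infty$, and $\nu$ is the normalized restriction of $\HH^s$ to $K$ \cite{Hu}. Falconer showed that every self-similar set has finite Hausdorff measure in its Hausdorff dimension \cite{Fa}, but positivity is a rigid property. Building on work of Bandt and Graf \cite{BG}, Schief proved that $\HH^s(K)>0$ forces the open set condition \cite{Sc}. Farkas and Fraser proved that a self-similar subset of $\R$ of dimension less than one has positive measure in its dimension exactly when the weak separation condition holds \cite{FF}. In 1998 Solomyak found self-similar sets in $\R$ of dimension less than one whose measure in that dimension is zero \cite{So}. Peres, Simon and Solomyak then showed that this is common \cite{PSS}: for almost every $u\in[3,6]$, the set of sums $\sum a_n4^{-n}$ with $a_n\in\{0,1,u\}$ has zero Hausdorff measure and positive finite packing measure in its dimension. The surrounding problems are collected in \cite{PS}. One of them, on the positivity of packing measure, was answered negatively by Orponen \cite{Or}. Meanwhile the dimension of overlapping sets on the line has been clarified by Hochman \cite{Ho}, by Shmerkin \cite{Sh}, and by the recent proofs of the exact overlaps conjecture \cite{KK,OA1}.

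When the power gauge gives measure zero, one looks for a finer gauge.

\begin{definition}
A \emph{gauge} is a continuous non-decreasing function $\varphi:[0,\infty)\to[0,\infty)$ that vanishes only at $0$. We say that
\begin{enumerate}
\item $\varphi$ is an \emph{exact gauge} for $K$ if $0<\HH^\varphi(K)<\infty$;
\item $\varphi$ is a \emph{natural gauge} for $K$ if there is $C\ge1$ with $C^{-1}\nu(E)\le\HH^\varphi(E)\le C\nu(E)$ for all Borel sets $E\subset K$.
\end{enumerate}
\end{definition}

Exact gauges are known for many random fractals, among them random recursive constructions \cite{GMW} and, recently, SLE curves \cite{OA2}. For boundaries of Galton--Watson trees their existence is governed by the tail of the local density \cite{Wa}. The problem of whether overlapping self-similar sets have exact gauges has been open since the examples of \cite{So,PSS}. To our knowledge, the literature gives no exact gauge for those examples, and no self-similar set without one.

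In this paper we answer the question both for all sets and for typical sets. For all sets the answer is no, already on the line.

\begin{example}\label{ex}
There are real numbers $u,v$ such that the self-similar set
\[
K=\Big\{\sum_{n\ge1}a_n10^{-4n}:\ a_n\in\{0,\,1,\,3,\,7,\,15,\,31,\,31+u,\,63,\,63+v\}\Big\}
\]
has no exact gauge.
\end{example}

For typical sets the answer is yes.

\begin{theorem}\label{ae}
Fix $\lambda_1,\dots,\lambda_m\in(-1,1)\setminus\{0\}$ with $\sum_i|\lambda_i|\ne1$. For Lebesgue almost every $t\in\R^m$, the self-similar set of $\{x\mapsto\lambda_ix+t_i\}_{i=1}^m$ has an exact gauge.

If $\sum_i|\lambda_i|<1$, then for almost every $t$ and every $\eps>0$ it has a natural gauge $\varphi$ with $\varphi(\rho)\le\rho^s(\log(1/\rho))^\eps$ for all small $\rho$.
\end{theorem}

The new case is $\sum_i|\lambda_i|<1$. When $\sum_i|\lambda_i|>1$ the typical set has positive length, as is well known (see \cite{SS}). The borderline case $s=1$, which is a null set of ratios, is not treated here.

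For homogeneous systems we can say much more about the exceptions. Let $J\subset\R$ be an open interval. Let $\lambda:J\to(0,1/m)$ be real analytic, and let $a_1,\dots,a_m:J\to\R$ be distinct real analytic functions. Write $\Delta=\{a_i-a_j\}$ for the set of difference functions. We call the family \emph{non-degenerate} if $\sum_{n\ge0}(d_n-d_n')\lambda^n\not\equiv0$ for any two different sequences $(d_n)$ and $(d_n')$ in $\Delta$.

\begin{theorem}\label{family}
In a non-degenerate family, the self-similar set of $\{x\mapsto\lambda(t)x+a_i(t)\}_{i=1}^m$ has a natural gauge for all $t\in J$ outside a set of packing dimension zero.
\end{theorem}

In particular, the examples of Peres, Simon and Solomyak are covered.

\begin{cor}\label{cor}
\begin{enumerate}
\item Fix $0<\lambda<1/3$. The set $\{\sum a_n\lambda^n:a_n\in\{0,1,u\}\}$ has a natural gauge for all $u\in\R$ outside a set of packing dimension zero.
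\item Fix a set $D$ of $m\ge2$ real numbers, for instance $\{0,1,3\}$. The set $\{\sum a_n\lambda^n:a_n\in D\}$ has a natural gauge for all $\lambda\in(0,1/m)$ outside a set of packing dimension zero.
\end{enumerate}
\end{cor}

Both theorems come from a statement about the following quantity.

\begin{definition}
The \emph{truncated content} of $K$ at level $N\ge0$ is
\[
c(N)=\inf\Big\{\sum_j\rho_j^s:\ K\subset\bigcup_jB(x_j,\rho_j),\ \ \rho_j\ge e^{-N}\text{ for all }j\Big\}.
\]
\end{definition}

The function $c$ is non-increasing, and it tends to $0$ exactly when $\HH^s(K)=0$. Slow decay of $c$, even along a subsequence, produces a gauge.

\begin{theorem}\label{dich}
For every IFS in $\R^d$ at least one of the following holds.
\begin{enumerate}
\item There is $\kappa>0$ such that $c(N)\le N^{-\kappa}$ for all large $N$.
\item The set $K$ has a natural gauge.
\end{enumerate}
\end{theorem}

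The proof uses an idea from the work of Wang and Zhang on measures of maximal entropy for subsets \cite[\S7.2]{WZ}, which they adapted from Rogers \cite{Ro}. They splice a sequence of gauges along consecutive ranges of scales, and choose the switching times so that no cheap cover appears. Either the set is small in a definite sense, or the spliced gauge gives it positive measure. We splice constant multiples of $\rho^s$, and we must also keep the measure finite. The new point is that switching on the plateaus of $c$ achieves both. To exclude alternative (1) for typical parameters, we combine Shmerkin's theorem on $L^q$ spectra with a bound on the size of the overlaps.

Our gauges depend on the parameter and are not explicit, so two questions remain.

\begin{question}
In Corollary \ref{cor}(1), is there one gauge that is exact for almost every $u\in[3,6]$ when $\lambda=1/4$?
\end{question}

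\begin{question}
Is there a self-similar set that is null or non-$\sigma$-finite for every gauge?
\end{question}

The rest of the paper runs as follows. \S\ref{s2} fixes notation and recalls density estimates and Shmerkin's theorem. \S\ref{s3} relates the truncated content to the densities of $\nu$. \S\ref{s4} constructs Example \ref{ex}. Theorems \ref{dich}, \ref{ae} and \ref{family} are proved in \S\ref{s5}, \S\ref{s6} and \S\ref{s7}, respectively. The Appendix proves a standard sublevel estimate.

\section{Preliminaries}\label{s2}

Balls are closed, and $C$ denotes a constant that may change from line to line.

\subsection{Symbolic notation}
For a word $w=w_1\cdots w_n$ over $A$ put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$, $r_w=r_{w_1}\cdots r_{w_n}$ and $K_w=f_w(K)$. Let $\pi:A^\N\to K$ be the coding map, $\sigma$ the shift, and $\omega|n$ the prefix of $\omega$ of length $n$. Let $\PP$ be the Bernoulli measure with weights $r_i^s$. Then $\nu=\PP\circ\pi^{-1}$, and
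\begin{equation}\label{ss}
\nu(f_w(E))\ge r_w^s\,\nu(E)\quad\text{for Borel sets }E.
\end{equation}
Put $\chi=\log(1/\min_ir_i)$. For $T>0$ let $W_T$ be the set of words $w$ with $r_w\le e^{-T}$ that have no proper prefix with this property. Their cylinders partition $A^\N$, and
\[
e^{-T-\chi}<r_w\le e^{-T}\ \ (w\in W_T),\qquad \sum_{w\in W_T}r_w^s=1,\qquad \#W_T\le e^{s(T+\chi)}.
\]

\subsection{Hausdorff measures and densities}
As usual, $\HH^\varphi(E)$ is the limit as $\delta\to0$ of the infimum of $\sum_j\varphi(\diam U_j)$ over countable covers of $E$ by sets of diameter at most $\delta$. It is translation invariant, and contractions do not increase it. We use the $5r$-covering lemma \cite[Theorem 2.1]{Ma}, and the mass distribution principle in the form
\begin{equation}\label{mdp}
\limsup_{\rho\to0}\frac{\nu(B(x,\rho))}{\varphi(\rho)}\le C\ \text{ for $\nu$-a.e. }x
\quad\Longrightarrow\quad \HH^\varphi(E)\ge C^{-1}\nu(E)\ \text{ for Borel }E.
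\end{equation}
Since gauges need not be doubling, we include a proof of the following variant.

\begin{lemma}\label{dens}
Let $d=1$, $b>1$ and $R>0$, and put $\Theta(x)=\limsup_{n}\nu(B(x,Rb^{-n}))/\varphi(b^{-n})$.
\begin{enumerate}
\item $\HH^\varphi(\{\Theta=\infty\})=0$.
\item If $\Theta=0$ on a Borel set $E$ with $\nu(E)>0$, then $\HH^\varphi(E)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $L$, cover $\{\Theta=\infty\}$ by arbitrarily small balls $B=B(x,Rb^{-n})$ with $\nu(B)\ge L\varphi(b^{-n})$, and apply the $5r$-covering lemma. Each enlarged ball is covered by at most $10R+1$ intervals of length $b^{-n}$. So the measure is at most $(10R+1)/L$.

(2) Given $\eps>0$, there are $n_0$ and $E'\subset E$ with $\nu(E')\ge\nu(E)/2$ such that $\nu(B(x,Rb^{-n}))\le\eps\varphi(b^{-n})$ for $x\in E'$ and $n\ge n_0$. In particular $E'$ contains no atom. If $b^{-n}\le\diam U<b^{1-n}$ with $n\ge n_0$, then $U\cap E'$ is covered by at most $b/R+1$ of these balls. Thus $\nu(U\cap E')\le(b/R+1)\eps\varphi(\diam U)$. Sum over a cover of $E$ and let $\eps\to0$.
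\end{proof}

\subsection{Exponential separation}
We call an IFS on $\R$ \emph{exponentially separated} if there is $\delta>0$ such that, for infinitely many $n$, all distinct $w,w'\in A^n$ satisfy $|f_w(0)-f_{w'}(0)|\ge\delta^n$. This implies the separation condition of \cite{Ho,Sh}.

\begin{theorem}[{Shmerkin \cite[Theorem 6.6]{Sh}}]\label{shm}
Let $\eta$ be the self-similar measure of an exponentially separated IFS on $\R$ with positive weights $p_i$. For $q>1$ define $\tau(q)$ by $\sum_ip_i^qr_i^{-\tau(q)}=1$. Then
\[
\liminf_{\rho\to0}\frac{\log\sup\sum_j\eta(B(x_j,\rho))^q}{\log\rho}=\min\{q-1,\tau(q)\},
\]
where the supremum is over families of disjoint balls centred in the support of $\eta$.
\end{theorem}

\begin{cor}\label{frost}
Suppose moreover that $p_i\le r_i^\alpha$ for all $i$, where $0<\alpha\le1$. Then for each $\eps\in(0,\alpha)$ there is $C$ such that $\eta(B(x,\rho))\le C\rho^{\alpha-\eps}$ for all $x$ and all $\rho>0$.
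\end{cor}

\begin{proof}
We have $\sum_ip_i^qr_i^{-\alpha(q-1)}\le1$, so $\tau(q)\ge\alpha(q-1)$. Apply Theorem \ref{shm} to families of one ball, and take $q$ large.
\end{proof}

\section{Basic properties of the truncated content}\label{s3}

In this section we compare $c$ with the maximal function
\[
M_T(x)=\sup_{\rho\ge e^{-T}}\frac{\nu(B(x,\rho))}{\rho^s}.
\]

\begin{lemma}\label{lower}
For all $N\ge0$ and $y>0$ we have $c(N)\ge\nu\{M_N\le y\}/(2^sy)$.
\end{lemma}

\begin{proof}
A ball of radius $\rho\ge e^{-N}$ that contains a point $x$ with $M_N(x)\le y$ lies in $B(x,2\rho)$. Its measure is therefore at most $y(2\rho)^s$. Sum over a cover.
\end{proof}

For the rest of this section assume $\diam K\le1$, so that $e^{-sN}\le c(N)\le1$. The next lemma covers the dense places of $K$ directly and treats the remaining cylinders by self-similarity. Arguments of this kind are familiar from \cite{PSS,NPV}. What matters here is that the first term of the bound does not grow with $j$.

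\begin{lemma}\label{upper}
For all $T>0$, $N\ge0$, $y>0$ and $j\in\N$,
\[
c\big(j(T+\chi)+N\big)\le\frac{10^s}{y}+\big(1-\nu\{M_T>y\}\big)^j\,c(N).
\]
\end{lemma}

\begin{proof}
Put $p=\nu\{M_T>y\}$. Call $w\in W_T$ \emph{good} if $K_w$ contains a point where $M_T>y$. The sum of $r_w^s$ over the good words is at least $p$. The set $K$ is the union of the sets $K_{w^1\cdots w^j}$ with $w^1,\dots,w^j\in W_T$.

Suppose that $x\in K_{w^1\cdots w^j}$ and that some $w^i$ is good. Write $x=f_v(x')$ with $v=w^1\cdots w^{i-1}$ and $x'\in K_{w^i}$. There are $z\in K_{w^i}$ and $\rho\ge e^{-T}$ with $\nu(B(z,\rho))>y\rho^s$. As $|x'-z|\le e^{-T}\le\rho$, inequality \eqref{ss} gives
\[
\nu(B(x,2r_v\rho))\ge r_v^s\,\nu(B(x',2\rho))>y\,(r_v\rho)^s.
\]
The radii $2r_v\rho$ are bounded above, and they are at least $e^{-j(T+\chi)}$. Apply the $5r$-covering lemma to these balls. The selected balls are disjoint, so the enlarged radii satisfy $\sum(10r_v\rho)^s\le10^s/y$.

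The remaining words $w=w^1\cdots w^j$ have no good factor, so $\sum r_w^s\le(1-p)^j$. Cover each such $K_w$ by the image under $f_w$ of a nearly optimal cover for $c(N)$. The resulting radii are at least $e^{-j(T+\chi)-N}$, and the lemma follows.
\end{proof}

Consequently, on a plateau of $c$ the maximal function rarely exceeds a fixed multiple of $1/c$. Put $C_0=4\cdot10^s$.

\begin{prop}\label{plateau}
Suppose that alternative (1) of Theorem \ref{dich} fails. Then for every $j\in\N$ there are arbitrarily large $N$ such that
\[
\nu\{M_{3N}>C_0/c(N)\}\le1/j.
\]
\end{prop}

\begin{proof}
Put $L=4j+1$. If $c(LN)\le\frac23c(N)$ held for all large $N$, then iteration and monotonicity would give alternative (1). So there are arbitrarily large $N\ge\chi$ with $c(LN)>\frac23c(N)$. Suppose the conclusion fails for such an $N$. Apply Lemma \ref{upper} with $T=3N$ and $y=C_0/c(N)$. Since $j(3N+\chi)+N\le LN$, we get
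\[
c(LN)\le\Big(\frac14+\frac1e\Big)c(N)<\frac23c(N),
\]
a contradiction.
\end{proof}

\section{Construction of Example \ref{ex}}\label{s4}

We choose $u$ and $v$ so that at every scale one of them produces two almost identical cylinders. Inserting such cylinders into a random point hardly changes its distribution, but multiplies the density of $\nu$ around it by a large factor. So the upper density cannot be positive and finite for any gauge. Liouville-type digits were used by Orponen \cite{Or}. Systems with super-exponentially close cylinders at all scales were first built by Baker \cite{Ba} and by B\'ar\'any and K\"aenm\"aki \cite{BK}, and the alternation between two parameters follows \cite{Ba}.

\subsection{Notation}
Let $b=10^4$, $I=\{0,1,3,7,15\}$ and $S=I\cup\{31,63\}$. The elements of $S$ have the form $2^i-1$, so a non-zero difference of two elements of $S$ determines both of them. In particular $I-I$ has $21$ elements.

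A \emph{parameter} is a pair $\xi=(u,v)$ of numbers of the form $\sum_{j\ge1}\eps_jb^{-j}$ with \emph{digits} $\eps_j\in I-I$. Thus $|u|,|v|<1/100$. The parameter is \emph{finite} if only finitely many digits are non-zero. Take the nine letters $A=S\cup\{31',63'\}$, and put
\[
a(i)=i\ \ (i\in S),\qquad a(31')=31+u,\qquad a(63')=63+v,\qquad f_i(x)=\frac{x+a(i)}b.
\]
Then $K\subset[0,1/100]$, $K_w=f_w(0)+b^{-n}K$ for $w\in A^n$, and $\PP$ is uniform.

For $w,w'\in A^n$ and $0\le j\le n$ define the \emph{remainder}
\[
e_j=e_j(w,w')=b^j\big(f_{w'|j}(0)-f_{w|j}(0)\big),\quad\text{so that}\quad e_{j+1}=be_j+a(w'_{j+1})-a(w_{j+1}).
\]
We use two facts.
\begin{enumerate}
\item[(R1)] If $|e_n|\le1/4$, then $|e_j|\le1/4$ for all $j\le n$. Indeed, $|e_j|\le(|e_{j+1}|+64)/b$.
\item[(R2)] If two parameters have the same first $N$ digits, then their remainders $e_j$ with $j\le N$ differ by at most $1/12$. Indeed, the coordinates differ by at most $b^{-N}/100$.
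\end{enumerate}

\begin{lemma}\label{rigid}
For every finite parameter there is a word $\gamma$ over $I$ with the following property. Let $w,w'\in A^n$ satisfy $|e_j|\le1/3$ for all $j\le n$. If $w$ contains a block $\gamma0^\ell$, then $w'$ also has the letter $0$ in the last $\ell$ positions of that block.
\end{lemma}

\begin{proof}
All remainders lie in $b^{-N}\Z$ for some $N\ge1$. Call a number \emph{admissible} if it lies in $b^{-N}\Z\cap[-1/3,1/3]$. Let $e$ be admissible and $i\in I$. We determine the letters $i'\in A$ for which $be+a(i')-i$ is admissible.

If $|be|\le1/2$, only $i'=i$ is possible, since otherwise $|a(i')-i|\ge0.99$. The new remainder is then $be$. In particular, a zero remainder forces $i'=i$ and stays zero.

If $|be|>1/2$, then $i'\ne i$. Let $i''\in S$ be the integer nearest to $a(i')$. Then $i''-i$ is a non-zero integer within $1/3+1/100$ of $-be$, so it is determined by $e$. It determines $i$ and $i''$. Hence at most one $i\in I$ allows any $i'$, and it allows at most two.

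Now place a particle at each non-zero admissible number, and read independent uniform letters $i\in I$. At each step replace a particle $e$ by one particle for each $i'$ such that $be+a(i')-i$ is admissible and non-zero. The mean number of offspring is at most $1$ in the first case and at most $2/5$ in the second. A particle has $|e|\ge b^{-N}$, so within $N+1$ steps it dies or passes through the second case. The expected number of particles therefore tends to $0$, and some word $\gamma$ leaves none.

If $w$ contains $\gamma0^\ell$, the remainder at the end of $\gamma$ must then be $0$. From there on $w'$ copies the letters $0$.
\end{proof}

\begin{lemma}\label{thin}
Take a finite parameter whose digits vanish beyond place $N$, and let $\eps>0$. One can change finitely many digits of $u$ beyond place $N$ so that, for some $n$, at most $\eps5^n$ pairs $w,w'\in A^n$ satisfy
\[
w_1=31,\qquad w_1'=31',\qquad |e_n(w,w')|\le1/3.
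\]
The same holds with $v$, $63$, $63'$ in place of $u$, $31$, $31'$.
\end{lemma}

\begin{proof}
There are $21^{n-N}$ choices for the digits of $u$ in places $N+1,\dots,n$. They give values of $u$ at mutual distance at least $b^{-n}/2$. For a fixed pair with these first letters, $e_n$ is an affine function of $u$ with slope at least $b^{n-1}/2$. So at most $3b$ choices give $|e_n|\le1/3$. The average number of pairs over all choices is thus at most $3b\cdot81^n\cdot21^{N-n}$. This is $o(5^n)$ because $81<105$.
\end{proof}

Finally, let $u^*=\sum_{j=1}^{\ell}(y_j-z_j)b^{-j}$ with $y_j,z_j\in I$. The \emph{twin words} of $u^*$ are $\alpha=31'z_1\cdots z_\ell$ and $\alpha'=31\,y_1\cdots y_\ell$. For every parameter $(u,v)$,
\begin{equation}\label{twin}
f_\alpha(0)-f_{\alpha'}(0)=(u-u^*)/b.
\end{equation}
Twin words for the second coordinate are defined in the same way with $63'$ and $63$.

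\subsection{Choice of the parameter}
Start with $\xi_1=(0,0)$ and $N_0=n_1=0$. Suppose that a finite parameter $\xi_k$ and integers $N_{k-1},n_k$ are given. The \emph{frozen} coordinate at stage $k$ is the first one if $k$ is odd, and the second one if $k$ is even. Let $\alpha_k,\alpha_k'$ be twin words for the frozen coordinate of $\xi_k$, of common length $\ell_k$. Let $\gamma_k$ be the word given by Lemma \ref{rigid} for $\xi_k$. Put
\[
G_k=\gamma_k0^{k\ell_k},\qquad H_k=\gamma_k(\alpha_k)^k.
\]
These are different words of equal length.

We shall take $N_k-N_{k-1}$ to be a multiple of this length, and cut the positions $(N_{k-1},N_k]$ into consecutive \emph{slots} of this length. Define a random operation $\mathcal T_k$ on the letters in these positions. If some slot reads $G_k$, it picks one such slot uniformly and rewrites it as $H_k$. Otherwise it does nothing.

Let $X$ and $Y$ count the slots that read $G_k$ and $H_k$. If the input of $\mathcal T_k$ is uniformly distributed, then the output has density
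\[
\frac{Y}{X+1}+1_{\{X=0\}}
\]
with respect to the uniform distribution. As the number of slots grows, this density tends to $1$ in probability by the law of large numbers. Having mean $1$, it also tends to $1$ in $L^1$. So we can choose $N_k$ such that:
\begin{enumerate}
\item[(P1)] $N_k\ge n_k$, and the digits of $\xi_k$ vanish beyond place $N_k$;
\item[(P2)] $\PP(X=0)\le2^{-k}$, and the output of $\mathcal T_k$ is within $2^{-k}$ of uniform in total variation.
\end{enumerate}
Now apply Lemma \ref{thin} to the coordinate of $\xi_k$ that is not frozen, with $N=N_k$ and $\eps=1/k$. This gives $\xi_{k+1}$ and an integer $n=n_{k+1}$.

Let $\xi=(u,v)$ be the digitwise limit of the $\xi_k$. It has the same first $N_k$ digits as $\xi_k$. In the coordinate frozen at stage $k$, it has the same first $N_{k+1}$ digits as $\xi_k$. From now on $K$ is the set with parameter $\xi$.

\subsection{There is no exact gauge}
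Suppose that $0<\HH^\varphi(K)<\infty$ for some gauge $\varphi$.

\begin{claim}\label{c1}
The restriction of $\HH^\varphi$ to $K$ equals $\HH^\varphi(K)\,\nu$.
\end{claim}

\begin{proof}
The sets $K_w$ with $w\in A^n$ are translates of one another, and those with $w\in I^n$ are pairwise disjoint. Hence each has measure at most $5^{-n}\HH^\varphi(K)$.

Let $k$ be even and $n=n_{k+1}$. If $K_w$ meets $K_{w'}$, with $w,w'\in A^n$, then $|e_n|\le1/100$. By (R2), $|e_n|\le1/3$ for the parameter $\xi_{k+1}$. So $K_{31}\cap K_{31'}$ is covered by at most $5^n/k$ of the sets $K_w$. Letting $k\to\infty$ shows that it is $\HH^\varphi$-null. Odd $k$ give the same for $K_{63}\cap K_{63'}$. All other pairs $K_i,K_j$ are disjoint.

It follows that $K_w\cap K_{w'}$ is null for all distinct $w,w'\in A^n$, and so $\HH^\varphi(K_w)=9^{-n}\HH^\varphi(K)$. Cover a compact set $F\subset K$ by the sets $K_w$ that meet it, and let $n\to\infty$. This gives $\HH^\varphi(F)\le\HH^\varphi(K)\nu(F)$. The two finite measures have the same total mass, so they agree.
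\end{proof}

Put $h_n=9^n\varphi(b^{-n})$ and $Q_n^R(\omega)=\#\{w\in A^n:|e_n(\omega|n,w)|\le R\}$. Since $\diam K\le1/100$,
\[
\nu\big(B(\pi\omega,b^{-n}/5)\big)\le9^{-n}Q_n^{1/4}(\omega),\qquad 9^{-n}Q_n^{1/2}(\omega)\le\nu\big(B(\pi\omega,b^{-n})\big).
\]
By Lemma \ref{dens} and Claim \ref{c1}, for $\PP$-a.e. $\omega$,
\begin{equation}\label{two}
\limsup_{n}\frac{Q_n^{1/4}(\omega)}{h_n}>0\qquad\text{and}\qquad\limsup_n\frac{Q_n^{1/2}(\omega)}{h_n}<\infty.
\end{equation}
Hence there are a parity and a set $\Omega$ with $\PP(\Omega)>0$ on which the first limit superior stays positive when $n$ is restricted to the ranges $(N_k,N_{k+1}]$ with $k$ of that parity.

Fix $k_0$, and let $\mathcal K$ be the set of $k\ge k_0$ of that parity. Draw $\omega$ from $\PP$, and obtain $\omega'$ by applying independently all the operations $\mathcal T_k$ with $k\in\mathcal K$.

\begin{claim}\label{c2}
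Suppose that each of these operations rewrites a slot. Then for $k\in\mathcal K$ and $N_k<n\le N_{k+1}$,
\[
Q_n^{1/2}(\omega')\ge2^kQ_n^{1/4}(\omega).
\]
\end{claim}

\begin{proof}
The first $n$ letters are affected only by the operations $\mathcal T_j$ with $j\in\mathcal K$ and $j\le k$. Let $w$ be counted in $Q_n^{1/4}(\omega)$, and fix such a $j$. By (R1) and (R2), the first $N_j$ remainders of $(\omega|n,w)$, computed with $\xi_j$, are at most $1/3$ in absolute value. By Lemma \ref{rigid}, $w$ reads $0^{j\ell_j}$ in the positions where $\mathcal T_j$ replaces $0^{j\ell_j}$ by $(\alpha_j)^j$.

Make the same replacements in $w$. Both words change in the same way, so $e_n$ is unchanged. Next, replace any subset of the $k$ new copies of $\alpha_k$ in $w$ by $\alpha_k'$. By \eqref{twin}, this changes $f_w(0)$ by at most $b^{-N_{k+1}}/100$, and so changes $e_n$ by at most $1/100$. We obtain $2^k$ words counted in $Q_n^{1/2}(\omega')$. Each of them determines $w$, and the claim follows.
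\end{proof}

By (P2) and Claim \ref{c2}, we have $\limsup_nQ_n^{1/2}(\omega')/h_n=\infty$ with probability at least $\PP(\Omega)-2^{1-k_0}$. On the other hand, the operations act on disjoint sets of positions. So by (P2) the law of $\omega'$ is within $2^{1-k_0}$ of $\PP$ in total variation, and by \eqref{two} the same event has probability at most $2^{1-k_0}$. For large $k_0$ this is a contradiction. The construction of Example \ref{ex} is complete.

\section{Proof of Theorem \ref{dich}}\label{s5}

Both alternatives are unaffected by rescaling $K$, so we assume $\diam K\le1$. Suppose that (1) fails. By Proposition \ref{plateau} there are $\chi\le N_1<N_2<\cdots\to\infty$ such that, with $y_k=1/c(N_k)$ and $\delta_k=e^{-3N_k}$,
\begin{equation}\label{bc}
\nu\{M_{3N_k}>C_0y_k\}\le2^{-k}.
\end{equation}
We splice the gauges $y_k\rho^s$ by setting
\[
\varphi(\rho)=\inf_{k\ge1}\ y_k\max\{\rho,\delta_k\}^s.
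\]
This function is non-decreasing, and $\varphi(\rho)\ge\rho^s$. The sequence $y_k$ is non-decreasing, so on each half-line $[\rho_0,\infty)$ with $\rho_0>0$ the infimum is a minimum of finitely many continuous functions. For $\rho\le\delta_k$ we have $\varphi(\rho)\le y_k\delta_k^s\le e^{-2sN_k}$. Hence $\varphi$ is a gauge.

\subsection{The lower bound}
By \eqref{bc} and the Borel--Cantelli lemma, for $\nu$-a.e. $x$ there is $k_0$ such that $M_{3N_k}(x)\le C_0y_k$ for all $k\ge k_0$. For all $\rho>0$ we then have
\[
\nu(B(x,\rho))\le C_0\inf_{k\ge k_0}y_k\max\{\rho,\delta_k\}^s.
\]
The infimum on the right tends to $0$ with $\rho$, while the terms with $k<k_0$ are bounded away from $0$. So it equals $\varphi(\rho)$ for small $\rho$, and
\begin{equation}\label{ud}
\limsup_{\rho\to0}\frac{\nu(B(x,\rho))}{\varphi(\rho)}\le C_0\quad\text{for $\nu$-a.e. }x.
\end{equation}
By \eqref{mdp}, $\HH^\varphi(E)\ge\nu(E)/C_0$ for all Borel sets $E$.

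\subsection{The upper bound}
Fix $k$, and cover $K$ by balls with radii $\rho_j\ge e^{-N_k}$ such that $\sum_j\rho_j^s\le2c(N_k)$. For $w\in W_{N_k}$, their images under $f_w$ cover $K_w$. The diameters of the images satisfy
\[
\delta_k\le2r_w\rho_j\le2^{1+1/s}e^{-N_k},
\]
because $N_k\ge\chi$ and $c(N_k)\le1$. Therefore
\[
\sum_j\varphi(2r_w\rho_j)\le y_k2^sr_w^s\sum_j\rho_j^s\le2^{s+1}r_w^s.
\]
Let $F\subset K$ be compact, and sum over the $w\in W_{N_k}$ for which $K_w$ meets $F$. The sum of their weights $r_w^s$ is at most the $\nu$-measure of the closed $e^{-N_k}$-neighbourhood of $F$. Letting $k\to\infty$ gives $\HH^\varphi(F)\le2^{s+1}\nu(F)$. In particular $\HH^\varphi$ is finite on $K$, and by inner regularity the inequality extends to Borel subsets of $K$. Thus $\varphi$ is a natural gauge.\qed

\section{Proof of Theorem \ref{ae}}\label{s6}

\subsection{A criterion in terms of overlaps}
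For $T>0$ put
\[
O_T=\Big\{\omega\in A^\N:\ \dist\Big(\pi\omega,\bigcup_{i\ne\omega_1}K_i\Big)\le e^{-T}\Big\}.
\]

\begin{prop}\label{crit}
Suppose that an IFS in $\R^d$ has the following two properties.
\begin{enumerate}
\item[(a)] For each $\eps\in(0,s)$ there is $C_\eps\ge1$ with $\nu(B(x,\rho))\le C_\eps\rho^{s-\eps}$ for all $x$ and $\rho>0$.
\item[(b)] There is $\kappa>0$ such that $\PP(O_T)\le e^{-\kappa T}$ for arbitrarily large $T$.
\end{enumerate}
Then $K$ has a natural gauge $\varphi$, and it satisfies \eqref{ud}.
\end{prop}

\begin{proof}
Take $T$ as in (b), and put $N=e^{\kappa T/2}$ and $\chi'=\log(1/\max_ir_i)$. Let $\Omega_T$ be the set of $\omega$ such that $\sigma^i\omega\notin O_T$ for all $0\le i\le N/\chi'$. Then
\begin{equation}\label{good}
1-\PP(\Omega_T)\le(N/\chi'+1)e^{-\kappa T}\le Ce^{-\kappa T/2}.
\end{equation}

Let $\omega\in\Omega_T$ and $\rho\ge e^{-N}$. Let $w=\omega|n$ be the shortest prefix, possibly empty, with $r_w<\rho e^T$. We claim that every $\omega'$ with $\pi\omega'\in B(\pi\omega,\rho)$ begins with $w$. Otherwise the longest common prefix of $\omega$ and $\omega'$ is $v=\omega|i$ with $i<n$. Then $r_v\ge\rho e^T\ge e^{-N}$, so $i\le N/\chi'$. Also
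\[
|\pi\sigma^i\omega-\pi\sigma^i\omega'|\le\rho/r_v\le e^{-T}.
\]
Thus $\sigma^i\omega\in O_T$, a contradiction.

By the claim and (a),
\[
\nu(B(\pi\omega,\rho))=r_w^s\,\nu\big(B(\pi\sigma^n\omega,\rho/r_w)\big)\le C_\eps\rho^s(r_w/\rho)^\eps\le C_\eps\rho^se^{\eps T}.
\]
In other words,
\begin{equation}\label{MN}
M_N(\pi\omega)\le C_\eps N^{2\eps/\kappa}\quad\text{for }\omega\in\Omega_T.
\end{equation}
By \eqref{good} and Lemma \ref{lower}, $c(N)\ge N^{-2\eps/\kappa}/(2^{s+1}C_\eps)$ for arbitrarily large $N$. As $\eps$ is arbitrary, alternative (1) of Theorem \ref{dich} fails. The gauge of \S\ref{s5} has the required properties.
\end{proof}

\subsection{Transversality}
Let $f_i(x)=\lambda_ix+t_i$ and $r_i=|\lambda_i|$. Write $\pi_t$ for the coding map, and put $\pi_t(w)=f_w(0)$ for finite words. Fix a ball $B\subset\R^m$ of parameters. Constants may depend on $B$.

Assume for now that $r_i+r_j<1$ whenever $i\ne j$. Let $\omega,\omega'$ be words or sequences that have a common prefix $v$, followed by letters $i\ne j$. The difference $\pi_t(\omega)-\pi_t(\omega')$ is linear in $t$. There is a parameter $t^{ij}$ for which all maps send $[0,1]$ into itself and $f_i([0,1])\cap f_j([0,1])=\emptyset$. At $t^{ij}$ the difference has absolute value at least $r_v/C$. So its gradient has norm at least $r_v/C$, and
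\begin{equation}\label{tr}
\Leb\{t\in B:|\pi_t(\omega)-\pi_t(\omega')|\le\rho\}\le C\rho/r_v.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ae} when $\sum_ir_i<1$]
Here $s<1$ and \eqref{tr} applies. The set of $t\in B$ for which two distinct words of length $n$ satisfy $|f_w(0)-f_{w'}(0)|\le\delta^n$ has measure at most $C(m^2e^\chi\delta)^n$. This is summable for small $\delta$, so the IFS is exponentially separated for almost every $t$. Corollary \ref{frost} with $\alpha=s$ gives property (a).

The sets $K$ are uniformly bounded for $t\in B$. If $\omega\in O_T$ has the prefix $w\in W_T$, there is therefore $w'\in W_T$ with $w'_1\ne w_1$ and $|\pi_t(w)-\pi_t(w')|\le Ce^{-T}$. By \eqref{tr},
\[
\int_B\PP(O_T)\,dt\le(\#W_T)^2\,e^{-sT}\cdot Ce^{-T}\le Ce^{-(1-s)T}.
\]
Put $\kappa=(1-s)/2$. Then $\sum_{T\in\N}e^{\kappa T}\PP(O_T)$ is integrable over $B$. So for almost every $t$ we have $\PP(O_T)\le e^{-\kappa T}$ for all large integers $T$. Proposition \ref{crit} gives a natural gauge $\varphi$.

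It remains to control its size. The bound \eqref{good} is now summable over $T\in\N$, so $\PP$-a.e. $\omega$ lies in $\Omega_T$ for all large $T$. Consecutive values of $N=e^{\kappa T/2}$ have constant ratio. Hence \eqref{MN} shows that, for $\nu$-a.e. $x$ and every $\eps>0$,
\[
\nu(B(x,\rho))=o\big(\rho^s(\log(1/\rho))^\eps\big)\quad\text{as }\rho\to0.
\]
Let $\psi$ be a gauge that equals $\rho^s(\log(1/\rho))^\eps$ near $0$. The gauge $\min\{\varphi,\psi\}$ still satisfies \eqref{ud}, and its Hausdorff measure is at most $\HH^\varphi$. So it is a natural gauge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ae} when $\sum_ir_i>1$]
We recall the standard argument that $K$ has positive length for almost every $t$, so that $\varphi(\rho)=\rho$ is exact.

Suppose that $r_i+r_j\ge1$ for some $i\ne j$. For almost every $t$ the maps $f_i$ and $f_j$ have different fixed points. The convex hull of the self-similar set of $\{f_i,f_j\}$ is then a non-degenerate interval that is covered by its two images. This interval lies in $K$.

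Otherwise \eqref{tr} applies. With Fatou's lemma it gives
\[
\int_B\int\liminf_{\rho\to0}\frac{\nu(B(x,\rho))}{\rho}\,d\nu(x)\,dt\le C\sum_vr_v^{2s-1}<\infty,
\]
where $v$ runs over all finite words. The sum converges because $2s-1>s$. So $\nu$ is absolutely continuous for almost every $t$, by \cite[Theorem 2.12]{Ma}.
\end{proof}

\section{Proof of Theorem \ref{family}}\label{s7}

Transversality alone does not give so small an exceptional set. We obtain property (b) instead by applying Shmerkin's theorem a second time, to the difference system.

It suffices to treat a compact interval $J_0\subset J$. On $J_0$ we have $0<\lambda_-\le\lambda\le\lambda_+<1$ and $K\subset[-R,R]$ for some constants $\lambda_\pm$ and $R$. Let $\mathcal G$ be the family of functions $\sum_{n\ge0}(d_n-d_n')\lambda^n$ with $d_n,d_n'\in\Delta$ and $d_0\ne d_0'$. We use the following form of higher-order transversality, as in \cite{Ho}. Its proof is in the Appendix.

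\begin{prop}\label{sub}
There are $k\in\N$ and $C$ such that, for all $g\in\mathcal G$ and $\rho>0$, the set $\{t\in J_0:|g(t)|\le\rho\}$ is covered by at most $C$ intervals of length $\rho^{1/k}$.
\end{prop}

\subsection{The exceptional set}
Let $0<\delta<\lambda_-$. Let $E_n(\delta)$ be the set of $t\in J_0$ for which two different words $d,d'\in\Delta^n$ satisfy
\[
\Big|\sum_{i<n}(d_i-d_i')\lambda^i\Big|\le\delta^n.
\]
Divide by the power of $\lambda$ at the first index where the words differ, and apply Proposition \ref{sub}. This covers $E_n(\delta)$ by $C(\#\Delta)^{2n}$ intervals of length $(\delta/\lambda_-)^{n/k}$.

Let $F_n(\delta)$ be the set of $t\in J_0$ for which some $d\in\Delta^n$ with at most $\delta n$ non-zero entries satisfies
\begin{equation}\label{close}
d_0\ne0\qquad\text{and}\qquad\Big|\sum_{i<n}d_i\lambda^i\Big|\le(2R+1)\lambda^n.
\end{equation}
There are at most $e^{h(\delta)n}$ words with so few non-zero entries, where $h(\delta)\to0$ as $\delta\to0$. So $F_n(\delta)$ is covered by $Ce^{h(\delta)n}$ intervals of length $\lambda_+^{n/k}$.

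For every $n_0$, the sets $\bigcap_{n\ge n_0}E_n(\delta)$ and $\bigcap_{n\ge n_0}F_n(\delta)$ therefore have upper box dimension at most
\[
\frac{2k\log\#\Delta}{\log(\lambda_-/\delta)}\qquad\text{and}\qquad\frac{k\,h(\delta)}{\log(1/\lambda_+)},
\]
respectively. Both bounds tend to $0$ with $\delta$. Hence
\[
\mathcal E=\bigcap_\delta\Big(\liminf_nE_n(\delta)\ \cup\ \liminf_nF_n(\delta)\Big)
\]
has packing dimension zero.

\subsection{Parameters outside the exceptional set}
Fix $t\in J_0\setminus\mathcal E$. There is $\delta$ such that $t\notin E_n(\delta)$ for infinitely many $n$, and $t\notin F_n(\delta)$ for infinitely many $n$. The first statement says that the difference system $\{x\mapsto\lambda x+d\}_{d\in\Delta}$ is exponentially separated. So is the original system, since the digits $a_i-a_1$ belong to $\Delta$. As $s<1$, Corollary \ref{frost} gives property (a).

For $d\in\Delta$ let $\mu(d)$ be the number of pairs $(i,j)$ with $a_i-a_j=d$. Then $\mu(0)=m$ and $\sum_d\mu(d)=m^2$. For $d\ne0$ we have $\mu(d)\le m-1$, because each $i$ has at most one partner $j$, and one of the extreme digits has none. Since $m\lambda<1$, we can choose $1<\theta\le m/(m-1)$ so that
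\[
Z:=m+\theta(m^2-m)\le m/\lambda.
\]
Put $\tilde\mu(0)=m$, and $\tilde\mu(d)=\theta\mu(d)$ for $d\ne0$. Let $\eta$ be the self-similar measure of the difference system with weights $\tilde\mu(d)/Z$. It is supported in $[-2R,2R]$. Its weights are at most $m/Z=\lambda^\alpha$, where $0<\alpha\le1$. So Corollary \ref{frost} applies to $\eta$.

Now take $n$ with $t\notin F_n(\delta)$, and define $T$ by $e^{-T}=\lambda^n$. If $\omega\in O_T$, there is a word $w'\in A^n$ such that the digit differences of $\omega|n$ and $w'$ form a word $d$ satisfying \eqref{close}. Every such $d$ has more than $\delta n$ non-zero entries. Summing over the words $d$ that satisfy \eqref{close}, we get
\begin{align*}
\PP(O_T)&\le m^{-n}\sum_d\prod_{i<n}\mu(d_i)\le m^{-n}\theta^{-\delta n}\sum_d\prod_{i<n}\tilde\mu(d_i)\\
&\le m^{-n}\theta^{-\delta n}Z^n\,\eta\big(B(0,(4R+1)\lambda^n)\big)\le C_\eps\,\theta^{-\delta n}\lambda^{-\eps n}.
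\end{align*}
For small $\eps$ this gives property (b). Proposition \ref{crit} completes the proof.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
We check that the two families are non-degenerate. In (1), the function $\sum(d_n-d_n')\lambda^n$ of $u$ has the form $\sum x_n\lambda^n+u\sum y_n\lambda^n$, with integers $x_n,y_n\in[-2,2]$ that are not all zero. Since $2\lambda/(1-\lambda)<1$, the first non-zero term of either series dominates the rest. So the two sums do not both vanish. In (2), the function is a non-zero power series in $\lambda$.
\end{proof}

\section*{Appendix. Proof of Proposition \ref{sub}}

The functions $\lambda$ and $a_i$ extend holomorphically to a complex neighbourhood of $J_0$, on which the $a_i$ are bounded and $\sup|\lambda|<1$. Hence $\mathcal G$ is a compact family of holomorphic functions there. By non-degeneracy, no member vanishes to infinite order at a point of $J_0$. By compactness there are $k\ge1$ and $c_0\in(0,1)$ such that
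\[
\max_{0\le j\le k}|g^{(j)}(t)|\ge2c_0\quad\text{for all }g\in\mathcal G\text{ and }t\in J_0.
\]
The derivatives of order at most $k+1$ are uniformly bounded. So we can cut $J_0$ into finitely many intervals $J'$ such that, for each $g$ and $J'$, some $j\le k$ satisfies $|g^{(j)}|\ge c_0$ throughout $J'$.

We may assume $\rho<c_0$, as the statement is trivial otherwise. If $j=0$, the set $\{|g|\le\rho\}$ misses $J'$. If $j\ge1$, Rolle's theorem shows that $g$ takes each of the values $\pm\rho$ at most $j$ times in $J'$. So the set has at most $2j+1$ components in $J'$. On a component of length $\ell$, the $j$-th finite difference of $g$ with step $\ell/j$ gives $c_0(\ell/j)^j\le2^j\rho$. Thus $\ell\le C\rho^{1/k}$, and the proposition follows.\qed

\end{document}
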